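\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[An $L^1$ Ergodic Theorem Along Sparse Sequences]
{An $L^1$ Ergodic Theorem \\ For Dunford--Schwartz Operators Along Sparse Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$.
A \emph{positive Dunford--Schwartz operator} is a linear map $T:\M\to\M$ such that
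$T1\le 1$, and such that $Tx\ge0$ and $\tau(Tx)\le\tau(x)$ whenever $x\ge 0$.
It acts as a contraction on each space $L^p=L^p(\M,\tau)$; see \cite{JX}.
Measure preserving transformations, Markov operators with an invariant measure,
and unital quantum channels are examples.
An increasing sequence of positive integers $(n_\nu)$ determines the averages
\begin{equation}
A_Nf=N^{-1}\sum_{\nu=1}^N T^{n_\nu}f .
\end{equation}
For $n_\nu=\nu$ and $f\in L^1$, their convergence is the theorem of Hopf and
Dunford--Schwartz if $\M$ is commutative, and of Yeadon \cite{Yeadon} in general.
Can this theorem hold on $L^1$, for every $T$, along a sequence whose gaps tend to
infinity? We prove that it can, with gaps of any prescribed polynomial size.

\begin{notation}
Write $e^\perp=1-e$ for a projection $e\in\M$, and $M_N=N^{-1}\sum_{n=0}^{N-1}T^n$.
A sequence $x_N$ converges to $x$ \emph{bilaterally almost uniformly} (b.a.u.)
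if for each $\eps>0$ there is a projection $e$ with $\tau(e^\perp)\le\eps$ and
$\norm{e(x_N-x)e}_\infty\to0$. On a measure space this implies convergence almost
everywhere. We put $\ee(t)=\exp(2\pi it)$ and
$\widehat u(\theta)=\sum_n u(n)\ee(n\theta)$. The relation $X\lesssim Y$ means
$X\le CY$, with $C$ independent of $\M$, $T$, $f$ and the running indices, and
$X\asymp Y$ means $X\lesssim Y\lesssim X$.
\end{notation}

\begin{definition}
The sequence $(n_\nu)$ is \emph{$L^1$-good for operators} if the following hold for
every $(\M,\tau)$, every positive Dunford--Schwartz operator $T$, and every $f\in L^1$.
\begin{enumerate}
\item[(i)] For each $\alpha>0$ there is a projection $e$ with
$\tau(e^\perp)\lesssim\alpha^{-1}\norm f_1$ and $\sup_N\norm{e(A_Nf)e}_\infty\le\alpha$.
\item[(ii)] $A_Nf$ converges b.a.u.\ to the same limit as $M_Nf$.
\end{enumerate}
\end{definition}

Fix a real number $m>1$, an integer $r\ge 2m-1$, and an integer $k_0$ with $2^{k_0}>r$.
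For $k\ge k_0$ let $p_k$ be the least prime exceeding $2^k$, and put
\[
H_k=\big\lceil p_k^{(m-1)/(r-1)}\big\rceil,\qquad
t_{k_0}=1,\qquad t_{k+1}=t_k+2H_k^{r-1}p_k .
\]
With $\{\cdot\}$ denoting the fractional part, define
\begin{equation}\label{eq:sequence}
n(k,j)=t_k+2H_k^{r-1}j+\sum_{i=2}^r H_k^{r-i}\big\lfloor H_k\{j^i/p_k\}\big\rfloor
\qquad(0\le j<p_k).
\end{equation}
List these integers in increasing order to obtain $(n_\nu)$.

\begin{theorem}\label{thm:main}
For every real $m>1$, this sequence satisfies $n_{\nu+1}-n_\nu\asymp\nu^{m-1}$
and is $L^1$-good for operators.
\end{theorem}

The Piatetski-Shapiro sequences $\lfloor\nu^c\rfloor$ with $1<c<4/3$ are also
$L^1$-good for operators. This is Theorem~\ref{thm:ps} below.

For $p>1$ there is an extensive theory. Bourgain \cite{Bourgain} treated polynomial
sequences, and subsequence theorems were extended from transformations to operators in
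\cite{BO}, \cite{JOW}. For noncommutative results see \cite{HLRW}, \cite{LZ}.
At $p=1$ convergence fails along the squares \cite{BM}, and Rosenblatt and Wierdl
\cite{RW} had conjectured that it fails whenever the gaps tend to infinity.
For measure preserving transformations, Buczolich \cite{Buc} disproved the conjecture.
Convergence along $\lfloor\nu^c\rfloor$ was shown by Urban and Zienkiewicz \cite{UZ}
for $c$ near $1$, by Mirek \cite{Mirek} for $c<30/29$, and by Krause and Sun \cite{KS}
for $c<7/6$. Random sequences of subquadratic growth were treated by LaVictoire
\cite{LaV}, and those of quadratic growth by Burstein, Catani and Krause \cite{BCK}.
Christ \cite{Christ} obtained examples with $n_\nu\asymp\nu^m$ for every integer
$m\ge2$, by writing the curve $(j,j^2,\dots,j^m)$ modulo a prime in digits.
Formula \eqref{eq:sequence} is a variant of his construction.

The closest earlier result is that of Cadilhac, Le Merdy and Zadeh \cite{CLZ}, who
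extended LaVictoire's theorem to noncommutative $L^1$. There the sequence is random, its
growth is subquadratic, and $T$ is a trace preserving Jordan isomorphism.
Theorem~\ref{thm:main} has none of these restrictions. We know of no earlier $L^1$
theorem along a sequence with gaps tending to infinity that covers all
Dunford--Schwartz operators, even for commutative $\M$.

The difficulty is that the usual transference from the shift on $\Z$ is unavailable.
A Markov operator is obtained from a transformation by taking a conditional expectation,
which is unbounded on weak $L^1$. For the shift one removes a small set carrying the
large values of $f$, together with its translates. A general $T$ may spread those values
over a large set. We will measure this spreading by quantities which decrease along the
orbit of $f$, so that the losses at different scales form a telescoping sum.
The result is the following criterion.

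\begin{theorem}\label{thm:criterion}
Let $m\ge1$, $B\ge1$, $\delta>0$, and $I_k=[B^{-1}2^{mk},B2^{mk}]\cap\Z$.
For $k\ge1$ let $S_k\subset I_k$ satisfy $|S_k|\le B2^k$, and put
$\mu_k=2^{-k}\one_{S_k}$. Suppose that there are real functions $\lambda_k$ supported
in $I_k$, and functions $\kappa_k$ supported in $[-B2^{mk},B2^{mk}]\cap\Z$, such that
\begin{gather}
\mu_k\le B2^{-mk}\one_{I_k}+\lambda_k,\label{hyp:major}\\
|\widehat{\lambda_k}|^2\le B2^{-k}+\operatorname{Re}\widehat{\kappa_k},
\qquad \norm{\kappa_k}_\infty\le B2^{-(m+\delta)k}.\label{hyp:fourier}
\end{gather}
Then for every positive Dunford--Schwartz operator $T$, every $f\in L^1_+$ and every
$\alpha>0$, there is a projection $e$ such that
\[
\tau(e^\perp)\le C\alpha^{-1}\norm f_1,\qquad
\sup_k\Big\|e\Big(\sum_n\mu_k(n)T^nf\Big)e\Big\|_\infty\le\alpha .
\]
The constant $C$ depends only on $m,B,\delta$.
\end{theorem}

When $\kappa_k=0$, hypothesis \eqref{hyp:fourier} is the square root cancellation
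condition of Christ \cite{Christ}. The term $\kappa_k$ accommodates correlation estimates
of the kind used in \cite{UZ} and \cite{LaV}. We also take from these three papers the
idea of balancing the cardinality of $S_k$ against an $L^2$ bound.

\section{Analysis of the averages}

\subsection{Preliminaries.}
We use three standard results.

Yeadon's theorem \cite{Yeadon} states that the averages $M_N$ satisfy (i), and that
$M_Nf$ converges b.a.u.\ for all $f\in L^1$.

Put $\phi(y)=y(1+y)^{-1}$. If $Q:\M\to\M$ is positive and $Q1\le1$, then
\begin{equation}\label{eq:jensen}
Q\phi(y)\le\phi(Qy)\qquad(y\in\M_+).
\end{equation}
This is Choi's form of Jensen's inequality \cite{Choi}, applied to the unital positive map
$(x,t)\mapsto Qx+t(1-Q1)$ at the element $(y,0)$.

By Sz.-Nagy's dilation theorem \cite{SF}, each $G\in L^2$ has a positive measure
$\sigma_G$ on $\R/\Z$ such that, for all $d\ge0$ and all polynomials $P$,
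\begin{equation}\label{eq:dilation}
\int\ee(d\theta)\,d\sigma_G=\tau(G^*T^dG),\qquad
\norm{P(T)G}_2^2\le\int|P(\ee(\theta))|^2\,d\sigma_G .
\end{equation}

Let $T^*:\M\to\M$ be the adjoint of $T:L^1\to L^1$. It is positive and $T^*1\le1$.
For $x\ge0$ and each projection $q$ of finite trace,
$\tau(qT^*x)=\tau(xTq)\le\tau(x)$. Hence $T^*$ is a positive Dunford--Schwartz operator.
We will use without comment that
$\tau((\bigwedge e_i)^\perp)\le\sum\tau(e_i^\perp)$, and that
\begin{equation}\label{eq:split}
(x+y)g(x+y)\le2xgx+2ygy\qquad(g\ge0,\ x=x^*,\ y=y^*).
\end{equation}

Assume the hypotheses of Theorem~\ref{thm:criterion}, and fix $0\ne f\in L^1_+$.
For $k\ge0$ let $a_k=\lceil B^{-1}2^{mk}\rceil$, and let $D_k$ be the power of $2$ in
$(B2^{mk},2B2^{mk}]$. Fix an integer $s$ with $2^s\ge4B^2$. Then
\[
a_k\le D_k,\qquad 2D_k\le a_{k+s},\qquad 0\le n-a_k<D_k\ \text{ for }n\in I_k .
\]
Set
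\[
g_k=T^{a_k}f,\qquad R_k=M_{D_k}.
\]

\subsection{Large values.}
Split $g_k=\ell_k+h_k$, where $\ell_k=g_k\one_{[0,2^{k+1}]}(g_k)$.

\begin{lemma}\label{lem:height}
One has $\sum_{k\ge1}2^{-k}\norm{\ell_k}_2^2\le16\norm f_1$. Moreover there are
projections $q_k$ and numbers $\sigma_k\ge0$ with $\sum_{k\ge1}\sigma_k\le s\norm f_1$
such that
\[
\tau(q_k^\perp)\le2B\sigma_k,\qquad
\tau(q_kT^{n-a_k}h_k)\le2\sigma_k\quad(n\in S_k).
\]
\end{lemma}

\begin{proof}
Let $g\in L^1_+$ and $t>0$, let $Q$ be a power of $T$, and let
$\pi=\one_{(t,\infty)}(Qg)$. Since $g=(g-t)_++\min(g,t)$ and $Q\min(g,t)\le t$,
\[
\tau\big((Qg-t)_+\big)=\tau(\pi Qg)-t\tau(\pi)\le\tau\big(\pi Q(g-t)_+\big).
\]
As $Q$ does not increase the trace, it follows that
\begin{equation}\label{eq:leak}
0\le\tau\big(\pi^\perp Q(g-t)_+\big)\le\tau\big((g-t)_+\big)-\tau\big((Qg-t)_+\big).
\end{equation}
Thus $U(n,t)=\tau((T^nf-t)_+)$ is nonincreasing in both variables, with values in
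$[0,\norm f_1]$. By the functional calculus,
\begin{equation}\label{eq:cheb}
\tfrac t2\,\tau\big(\one_{(t,\infty)}(T^nf)\big)\le U(n,t/2)-U(n,t).
\end{equation}

Put $u_k=U(a_k,2^{k-1})$ and $\sigma_k=u_k-u_{k+s}$. Then $\sum\sigma_k\le s\norm f_1$.
If $a_k\le n\le a_{k+s}$ and $2^{k-1}\le t\le2^k$, then $u_{k+s}\le U(n,t)\le u_k$.
For $n\in S_k$ let $\pi_n=\one_{(2^k,\infty)}(T^nf)$. By \eqref{eq:cheb} and
\eqref{eq:leak},
\[
\tau(\pi_n)\le2^{1-k}\sigma_k,\qquad
\tau\big(\pi_n^\perp T^{n-a_k}(g_k-2^k)_+\big)\le\sigma_k .
\]
Since $h_k\le2(g_k-2^k)_+$ and $|S_k|\le B2^k$, the projection
$q_k=\bigwedge_{n\in S_k}\pi_n^\perp$ has the required properties.

Finally, $\ell_k^2\le\sum_{j\ge0}4^{k+1-j}\one_{(2^{k-j},\infty)}(g_k)$.
Hence \eqref{eq:cheb} gives
\[
2^{-k}\norm{\ell_k}_2^2\le
\sum_{j\ge0}2^{3-j}\big(U(a_k,2^{k-j-1})-U(a_{k+1},2^{k-j})\big).
\]
For each $j$, the differences telescope in $k$ and have sum at most $\norm f_1$.
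\end{proof}

\subsection{Large averages.}
We next need a substitute for the Calder\'on--Zygmund decomposition. It will come from
an extremal problem, in the spirit of Yeadon's proof of his maximal inequality and of
the use of partial balayage in \cite{SS}. The following inequality compensates for the
lack of commutativity.

\begin{lemma}\label{lem:operator}
Let $w,W,Y\in\M_+$, with $w\le1$ and $W\le\phi(Y)$. Put $v=1-w$. Then
\[
w(1-W)w\le2(w-W)+6vYv .
\]
\end{lemma}

\begin{proof}
Let $V=1-W$. Then $V\ge(1+Y)^{-1}$, so $WV^{-1}W\le V^{-1}-1\le Y$. Also $W\le Y$.
Expanding $X^*X\ge0$ for $X=2^{-1/2}V^{1/2}w-2^{1/2}V^{-1/2}Wv$ gives
\[
wWv+vWw\le\tfrac12wVw+2vYv .
\]
Since $2wv+v^2\ge v$, it follows that
\begin{align*}
V=(w+v)V(w+v)&=wVw+2wv+v^2-(wWv+vWw)-vWv\\
&\ge\tfrac12wVw+v-3vYv .
\end{align*}
It remains to note that $V-v=w-W$.
\end{proof}

Let $\mathcal P=\M_+\cap L^1$ and $K_k=2^{\delta k/2}$.

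\begin{lemma}\label{lem:CZ}
For $k\ge1$ there are $w_k\in\M$ with $0\le w_k\le1$, projections $e_k$, and numbers
$\eps_k\ge0$ with $\sum\eps_k\lesssim\norm f_1$, having the following properties.
Put $v_k=1-w_k$ and $b_k=w_kg_kw_k$. Then
\begin{gather}
\tau\big(x\,R_k(v_kg_kv_k)\big)\le K_k\tau(x)+\norm f_1
\qquad(x\in\mathcal P,\ \norm x_\infty\le2^{k+1}),\label{eq:good}\\
\tau(e_k^\perp)\lesssim\eps_k,\qquad
\tau(e_kT^jb_k)\lesssim\eps_k\qquad(0\le j<D_k).\label{eq:bad}
\end{gather}
\end{lemma}

\begin{proof}
For $k\ge0$ and $z\in\mathcal P$ define
\[
J_k(z)=\tau\big(g_k\phi(R_k^*z)\big)-K_k\tau(z),\qquad
\Psi_k=\sup_{z\in\mathcal P}J_k(z).
\]
Clearly $0\le\Psi_k\le\norm f_1$.

\emph{Step 1: Monotonicity.}
Let $l>k$. Since $D_k$ divides $D_l$, we have $R_l=R_kQ$, where $Q$ is an average of
powers of $T$. For $z\in\mathcal P$ put $z^\flat=(T^{a_l-a_k}Q)^*z$. This element of
$\mathcal P$ has norm and trace no larger than those of $z$, and
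$R_k^*z^\flat=(T^*)^{a_l-a_k}R_l^*z$. By \eqref{eq:jensen},
\begin{equation}\label{eq:pullback}
(T^*)^{a_l-a_k}\phi(R_l^*z)\le\phi(R_k^*z^\flat).
\end{equation}
Pairing with $g_k$ yields
\begin{equation}\label{eq:monotone}
\Psi_k\ge J_k(z^\flat)\ge J_l(z)+(K_l-K_k)\tau(z).
\end{equation}
In particular $\Psi_k$ is nonincreasing. Therefore the numbers
\[
\eps_k=\Psi_{k-1}-\Psi_{k+s}+\eta_k,\qquad\text{where }\eta_k=K_k^{-1}\norm f_1,
\]
have sum $\lesssim\norm f_1$.

\emph{Step 2: Two near maximizers.}
Fix $k\ge1$ and let $l=k+s$. First choose $Z\in\mathcal P$ with
$J_l(Z)\ge\Psi_l-\eta_k$, and put $\Lambda=\max(\norm Z_\infty,2^{k+1})$.
Then take $\eta\in(0,\eta_k]$ so small that $2\Lambda(\eta\norm f_1)^{1/2}\le\eta_k$,
and choose $z\in\mathcal P$ with $J_k(z)\ge\Psi_k-\eta$.
Applying \eqref{eq:monotone} to the pairs of indices $(k,l)$ and $(k-1,k)$ gives
\begin{equation}\label{eq:cost}
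K_k\tau(Z)+K_k\tau(z)\lesssim\eps_k .
\end{equation}
Let $y=R_k^*z$, $w=w_k=\phi(y)$, and $v=v_k=(1+y)^{-1}$.

For $y'\in\M_+$ the resolvent identity gives
\[
\phi(y+y')-\phi(y)=vy'v-vy'(1+y+y')^{-1}y'v\ge vy'v-\norm{y'}_\infty^2 .
\]
Take $y'=tR_k^*x$, where $t>0$, $x\in\mathcal P$ and $\norm x_\infty\le\Lambda$. Then
\[
\eta\ge J_k(z+tx)-J_k(z)\ge
t\,\tau\big(xR_k(vg_kv)\big)-tK_k\tau(x)-t^2\Lambda^2\norm f_1 .
\]
With $t=\Lambda^{-1}(\eta/\norm f_1)^{1/2}$ we obtain
\begin{equation}\label{eq:euler}
\tau\big(xR_k(vg_kv)\big)\le K_k\tau(x)+\eta_k .
\end{equation}
This implies \eqref{eq:good}.

\emph{Step 3: Location of the orbit of $b_k$.}
For $0\le j\le a_l-a_k$ put
\[
W_j=(T^*)^{a_l-a_k-j}\phi(R_l^*Z),
\]
so that $0\le W_j\le1$. Let $Y=R_k^*Z^\flat$. By \eqref{eq:pullback},
$W_0\le\phi(Y)$. We have
\[
\tau(g_kw)\le\Psi_k+K_k\tau(z),\qquad
\tau(g_kW_0)=\tau\big(g_l\phi(R_l^*Z)\big)\ge\Psi_l-\eta_k .
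\]
Hence $\tau(g_k(w-W_0))\le C\eps_k$ by \eqref{eq:cost}. Taking $x=Z^\flat$ in
\eqref{eq:euler} shows that $\tau(g_kvYv)\lesssim\eps_k$. Lemma~\ref{lem:operator}
now gives $\tau((1-W_0)b_k)\lesssim\eps_k$. Since $(T^*)^jW_j=W_0$,
\begin{equation}\label{eq:track}
\tau\big((1-W_j)T^jb_k\big)=\tau(T^jb_k)-\tau(W_0b_k)
\le\tau\big((1-W_0)b_k\big)\lesssim\eps_k .
\end{equation}
This covers all $0\le j<D_k$, because $D_k\le a_l-a_k$.

\emph{Step 4: One projection for all $j$.}
Since $\phi(x)\le x$ for $x\ge0$, and $a_l\le D_l$, every $W_j$ is dominated by
\[
\overline Y=D_l^{-1}\sum_{0\le i<2D_l}(T^*)^iZ .
\]
Let $e_k=\one_{[0,1/K_k]}(\overline Y)$. Then
$\tau(e_k^\perp)\le2K_k\tau(Z)\lesssim\eps_k$. Moreover
\[
\norm{W_je_kW_j}_\infty=\norm{e_kW_j^2e_k}_\infty
\le\norm{e_k\overline Ye_k}_\infty\le K_k^{-1}.
\]
By \eqref{eq:split},
\[
e_k\le2W_je_kW_j+2(1-W_j)e_k(1-W_j)\le2K_k^{-1}+2(1-W_j).
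\]
Pair this with $T^jb_k$, whose trace is at most $\norm f_1$, and use \eqref{eq:track}
to obtain \eqref{eq:bad}.
\end{proof}

\subsection{The maximal inequality.}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By homogeneity it is enough to find $e$ with $\tau(e^\perp)\lesssim\norm f_1$ for
which the supremum is $\lesssim1$. Put $G_k=v_k\ell_kv_k$. By \eqref{eq:split},
\[
g_k\le h_k+2b_k+2G_k,\qquad G_k\le v_kg_kv_k\le2g_k+2b_k .
\]
Define
\[
X_k=\sum_n\lambda_k(n)T^{n-a_k}G_k,\qquad
E_k=\sum_n\mu_k(n)T^{n-a_k}(h_k+2b_k)+8B^2R_kb_k .
\]
Then $X_k$ is selfadjoint and $E_k\ge0$. Hypothesis \eqref{hyp:major} gives
\[
\sum_n\mu_k(n)T^{n-a_k}G_k\le2B^2R_kG_k+X_k .
\]
Since $R_kg_k\le2M_{2D_k}f$, we conclude that
\begin{equation}\label{eq:three}
0\le\sum_n\mu_k(n)T^nf\le16B^2M_{2D_k}f+E_k+2X_k .
\end{equation}

Yeadon's theorem provides a projection $e^{(1)}$, with complement of trace
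$\lesssim\norm f_1$, such that $e^{(1)}(M_Nf)e^{(1)}\le1$ for all $N$.

Let $q=\bigwedge_k(q_k\wedge e_k)$. By Lemmas~\ref{lem:height} and~\ref{lem:CZ},
\[
\tau(q^\perp)+\sum_k\tau(qE_kq)\lesssim\sum_k(\sigma_k+\eps_k)\lesssim\norm f_1 .
\]
So $e^{(2)}=q\wedge\one_{[0,1]}(\sum_kqE_kq)$ has complement of trace
$\lesssim\norm f_1$, and $e^{(2)}E_ke^{(2)}\le1$ for all $k$.

To estimate $X_k$, note that $G_k\in\mathcal P$ and $\norm{G_k}_\infty\le2^{k+1}$.
By \eqref{eq:good},
\[
\tau(G_kR_kG_k)\le\tau\big(G_kR_k(v_kg_kv_k)\big)\le2K_k\norm f_1 .
\]
The numbers $\tau(G_kT^dG_k)$ are nonnegative. Hence \eqref{eq:dilation} and
\eqref{hyp:fourier} yield
\begin{align*}
\norm{X_k}_2^2
&\le B2^{-k}\norm{G_k}_2^2+\sum_d|\kappa_k(d)|\,\tau(G_kT^{|d|}G_k)\\
&\lesssim2^{-k}\norm{\ell_k}_2^2+2^{-\delta k}\tau(G_kR_kG_k)
\lesssim2^{-k}\norm{\ell_k}_2^2+2^{-\delta k/2}\norm f_1 .
\end{align*}
The sum over $k$ is $\lesssim\norm f_1$ by Lemma~\ref{lem:height}. By Chebyshev's
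inequality, $e^{(3)}=\bigwedge_k\one_{[-1,1]}(X_k)$ has complement of trace
$\lesssim\norm f_1$. Compressing \eqref{eq:three} by
$e=e^{(1)}\wedge e^{(2)}\wedge e^{(3)}$ finishes the proof.
\end{proof}

In our applications, apart from finitely many initial terms, $(n_\nu)$ lists the sets
$S_k$ in order, with $|S_k|\asymp2^k$. For $f\ge0$, the average $A_Nf$ is then dominated
by a constant times a convex combination of the elements $\sum_n\mu_k(n)T^nf$, plus
finitely many fixed terms $T^nf$. Chebyshev's inequality handles the latter.
Writing a general $f$ as a combination of four positive elements, we deduce (i) from
Theorem~\ref{thm:criterion}.

\subsection{Convergence.}

\begin{lemma}\label{lem:convergence}
Suppose that $(n_\nu)$ satisfies {\rm(i)}, and that for some $\beta>0$
\begin{equation}\label{eq:equi}
\sup_\theta\Big|(1-\ee(\theta))\sum_{\nu\le N}\ee(n_\nu\theta)\Big|\lesssim N^{1-\beta}.
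\end{equation}
Then $(n_\nu)$ satisfies {\rm(ii)}.
\end{lemma}

\begin{proof}
By Yeadon's theorem it suffices to show that $V_Nf\to0$ b.a.u., where $V_N=A_N-M_N$.

First let $u=(1-T)g$ with $g\in L^1\cap\M$. Then $\norm{M_Nu}_\infty\to0$, and
$\norm{A_Nu}_2\lesssim N^{-\beta}\norm g_2$ by \eqref{eq:dilation}.
Let $N_i=i^\rho$, with an integer $\rho\ge2/\beta$. Then
$\sum_ii^2\norm{A_{N_i}u}_2^2<\infty$, so the projections
$\bigwedge_{i\ge i_0}\one_{[0,1/i]}(|A_{N_i}u|)$ show that $A_{N_i}u\to0$ b.a.u.
For $N_i\le N<N_{i+1}$ we have
$\norm{A_Nu-A_{N_i}u}_\infty\lesssim i^{-1}\norm u_\infty$. Thus $V_Nu\to0$ b.a.u.

Now let $f\in L^1$, $\eps>0$ and $i\ge1$. We can write
\[
f=h+(1-T)g+f_1+f_2,
\]
where $h\in L^2$, $Th=h$, $g\in L^1\cap\M$, $\norm{f_1}_1\le4^{-i}\eps$ and
$\norm{f_2}_\infty\le2^{-i}$. Indeed, approximate $f$ in $L^1$ by an element of
$L^1\cap\M$ and apply the mean ergodic theorem in $L^2$. The remainder $x$ may be taken
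arbitrarily small in $L^2$. It is the sum of $x\one_{[0,2^{-i}]}(|x|)$ and an element
of $L^1$ norm at most $2^i\norm x_2^2$.

We have $V_Nh=0$ and $\norm{V_Nf_2}_\infty\le2^{1-i}$. Apply (i) and Yeadon's theorem to
$f_1$ at level $2^{-i}$. Together with the first case, this gives a projection $\pi_i$
with $\tau(\pi_i^\perp)\lesssim2^{-i}\eps$ and
$\limsup_N\norm{\pi_i(V_Nf)\pi_i}_\infty\lesssim2^{-i}$.
The projection $\bigwedge_i\pi_i$ completes the proof.
\end{proof}

\section{Verification for the examples}

\subsection{A periodic majorant.}
Fix an even Schwartz function $\chi\ge0$ on $\R$, with $\chi\ge1$ on $[-2,2]$, whose
Fourier transform $\widehat\chi$ is supported in $(-\frac1{20},\frac1{20})$.
For $H>0$, Poisson summation gives
\begin{equation}\label{eq:chi}
\chi_H(x):=\sum_{l\in\Z}\chi(H(x+l))=H^{-1}\sum_{b\in\Z}\widehat\chi(b/H)\ee(bx).
\end{equation}
This function is nonnegative, and is at least $1$ when
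$\operatorname{dist}(x,\Z)\le2/H$.

\subsection{Complete sums.}
We turn to Theorem~\ref{thm:main}. Let $S_k=\{n(k,j):0\le j<p_k\}$, and write
$p=p_k$, $H=H_k$. Then $p\asymp2^k$, $H^{r-1}\asymp2^{(m-1)k}$, and
$2\le H\le\lceil p^{1/2}\rceil<p$. The sum over $i$ in \eqref{eq:sequence} lies in
$[0,H^{r-1})$. So the gap following any element of $S_k$ lies between $H^{r-1}$ and
$3H^{r-1}$, which proves that $n_{\nu+1}-n_\nu\asymp\nu^{m-1}$.

For $b\in\Z^r$ let
\[
\Gamma(b)=\sum_{j=0}^{p-1}\ee\Big(p^{-1}\sum_{i=1}^rb_ij^i\Big).
\]
Since $p>r$, Weil's theorem \cite[Theorem 5.38]{LN} gives
\begin{equation}\label{eq:weil}
|\Gamma(b)|\le(r-1)p^{1/2}\qquad\text{if }b\not\equiv0\pmod p .
\end{equation}
As in \cite{Christ}, we use smooth cutoffs to carry this bound to $\Z$ without a
logarithmic loss.

Let $k>k_0$. Put $P_1=p$, $P_i=H$ for $2\le i\le r$, and
$y_i(j)=\lfloor P_i\{j^i/p\}\rfloor$. Then $n(k,j)=F(y(j))$, where
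\[
F(y)=t_k+2H^{r-1}y_1+\sum_{i=2}^rH^{r-i}y_i\qquad(y\in\Z^r).
\]
Fix a smooth $\psi:\R\to[0,1]$, equal to $1$ on $[0,1]$ and supported in $[-\eta,2]$.
Here $\eta\in(0,1)$ is a small constant. Define
\[
\omega(y)=2^{-k}\sum_{j=0}^{p-1}\prod_{i=1}^r
\psi(y_i/P_i)\,\chi_{P_i}\big(y_i/P_i-j^i/p\big).
\]
Then $\omega\ge0$ and $\omega(y(j))\ge2^{-k}$, so the pushforward $F_*\omega$ dominates
$\mu_k$. By \eqref{eq:chi},
\[
\omega(y)=2^{-k}\sum_{b\in\Z^r}\Gamma(-b)\prod_{i=1}^r
P_i^{-1}\widehat\chi(b_i/P_i)\,\psi(y_i/P_i)\,\ee(b_iy_i/P_i).
\]
Let $\omega_0$ be the term $b=0$, and set $\lambda_k=F_*(\omega-\omega_0)$.
This is a real function.

The map $F$ is injective on every integer translate of $\prod_i[0,P_i)$, so it has bounded
multiplicity on the box $\prod_i[-\eta P_i,2P_i]$. Hence
$F_*\omega_0\lesssim(pH^{r-1})^{-1}\lesssim2^{-mk}$. On this box
\[
t_k-4\eta pH^{r-1}\le F\lesssim2^{mk},
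\]
and $t_k\asymp pH^{r-1}\asymp2^{mk}$. If $\eta$ is small and $B$ is large, the image of
the box therefore lies in $I_k$. This proves \eqref{hyp:major}.

Only frequencies with $|b_i|<P_i\le p$ occur, so \eqref{eq:weil} applies to each
$b\ne0$. For $P\ge1$ and $\xi\in\R$, Poisson summation gives
\[
\sum_{|b|<P}P^{-1}\Big|\sum_{y\in\Z}\psi(y/P)\ee\big(y(\xi+b/P)\big)\Big|
\lesssim\sum_{|b|<P}\big(1+P\operatorname{dist}(\xi+b/P,\Z)\big)^{-2}\lesssim1 .
\]
Using this in each coordinate, we find that the Fourier transform of $\omega-\omega_0$
is $O(2^{-k}p^{1/2})$ uniformly. Since $F$ is affine,
$\norm{\widehat{\lambda_k}}_\infty\lesssim2^{-k/2}$. Thus \eqref{hyp:fourier} holds with
$\kappa_k=0$. Theorem~\ref{thm:criterion}, applied with the sets of index $k\le k_0$
taken empty, gives (i).

\subsection{Incomplete sums.}
It remains to check \eqref{eq:equi}. Identify $\Z/p\Z$ with $\{0,\dots,p-1\}$, and write
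$[x]$ for the least nonnegative residue of $x$. For $0\le J\le p$,
\[
\sum_{j<J}\ee\big(\theta(n(k,j)-t_k)\big)=\sum_{j\in\Z/p\Z}\ \prod_{i=1}^ru_i([j^i]),
\]
where
\[
u_1(x)=\one_{x<J}\,\ee(2\theta H^{r-1}x),\qquad
u_i(x)=\ee\big(\theta H^{r-i}\lfloor Hx/p\rfloor\big)\quad(i\ge2).
\]
Expand $u_i(x)=\sum_{b\in\Z/p\Z}c_i(b)\ee(bx/p)$. Summing geometric series shows that the
coefficients of any function $\one_{x<J}\ee(\xi x)$ have $\ell^1$ norm $O(\log p)$.
The same is true of $\ee(\xi[Hx])$, because $H$ is invertible modulo $p$. As
$\lfloor Hx/p\rfloor=(Hx-[Hx])/p$, we obtain $\sum_b|c_i(b)|\lesssim(\log p)^2$ for
every $i$. By \eqref{eq:weil},
\[
\Big|\sum_{j<J}\ee(\theta n(k,j))\Big|\lesssim p\,|c_r(0)|+p^{1/2}(\log p)^{2r}.
\]
Each of the values $0,\dots,H-1$ is taken $p/H+O(1)$ times by $\lfloor Hx/p\rfloor$.
Therefore
\[
|1-\ee(\theta)|\,|c_r(0)|\lesssim H^{-1}+Hp^{-1}.
\]
The right side is bounded by a constant times a negative power of $p$. Summing over the
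blocks gives \eqref{eq:equi}, and Lemma~\ref{lem:convergence} completes the proof of
Theorem~\ref{thm:main}. \qed

\subsection{Piatetski-Shapiro sequences.}

\begin{theorem}\label{thm:ps}
For $1<c<4/3$, the sequence $n_\nu=\lfloor\nu^c\rfloor$ is $L^1$-good for operators.
\end{theorem}

We use van der Corput's estimates \cite[Lemmas 4.2, 4.4 and 4.8]{Titch}. If $\Phi$ is a
real $C^2$ function on an interval $I$, with $\Phi'$ monotone and $|\Phi'|\le3/4$, then
\begin{equation}\label{eq:vdc}
\Big|\sum_{x\in I\cap\Z}\ee(\Phi(x))\Big|\lesssim
1+\min\Big(\sup_I|\Phi'|^{-1},\ \sup_I|\Phi''|^{-1/2}\Big).
\end{equation}
By partial summation, a weight of bounded size and bounded variation may be inserted.

\begin{proof}
Put $\gamma=1/c$, $N=2^k$, $L=N^c$ and $H=L/N=L^{1-\gamma}$. We apply
Theorem~\ref{thm:criterion} with $m=c$ and $S_k=\{n_\nu:N\le\nu<2N\}$.
If $x=n_\nu\in S_k$, then $L/2\le x\le4L$ and
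\[
0\le\nu-x^\gamma\le(x+1)^\gamma-x^\gamma\le2/H .
\]
Fix a smooth $\psi\ge0$, supported in $[\frac14,5]$ and equal to $1$ on $[\frac12,4]$.
By \eqref{eq:chi},
\[
\mu_k(x)\le N^{-1}\psi(x/L)\chi_H(x^\gamma)=\sum_b\widehat\chi(b/H)u_b(x),
\qquad u_b(x)=L^{-1}\psi(x/L)\ee(bx^\gamma).
\]
Let $\lambda_k$ be the sum of the terms with $b\ne0$. It is real, and \eqref{hyp:major}
holds. Below, $a$ and $b$ range over nonzero integers of modulus less than $H/20$.
For these, the derivative of $bx^\gamma$ is at most $1/10$ in modulus on $[L/4,5L]$.
We have
\[
|\widehat{\lambda_k}|^2=\sum_b\widehat\chi(b/H)^2|\widehat{u_b}|^2+\widehat{\kappa_k},
\]
where
\[
\kappa_k(d)=\sum_{a\ne b}\widehat\chi(a/H)\widehat\chi(b/H)
\sum_xu_a(x+d)\overline{u_b(x)} .
\]

\emph{The diagonal terms.}
Let $|\theta|\le1/2$. The phase $bx^\gamma+\theta x$ has second derivative of size
$|b|N/L^2$, so \eqref{eq:vdc} gives $|\widehat{u_b}(\theta)|\lesssim(|b|N)^{-1/2}$.
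Unless $|b|\asymp H|\theta|$, its first derivative is $\gtrsim|b|/H$ in modulus, and then
$|\widehat{u_b}(\theta)|\lesssim(|b|N)^{-1}$. Hence
\[
\sum_b|\widehat{u_b}(\theta)|^2\lesssim
\sum_{|b|\asymp H|\theta|}(|b|N)^{-1}+\sum_b(bN)^{-2}\lesssim N^{-1}.
\]

\emph{The remaining terms.}
Fix $a\ne b$ and $d$. Consider $\Phi(x)=a(x+d)^\gamma-bx^\gamma$ on the interval where
both $x$ and $x+d$ lie in $[L/4,5L]$. With $X=a(x+d)^{\gamma-1}$ and $X'=bx^{\gamma-1}$,
\[
\Phi'=\gamma(X-X'),\qquad
\Phi''=\gamma(\gamma-1)\Big(\frac{X-X'}x-\frac{Xd}{x(x+d)}\Big).
\]
Thus $|X-X'|+|Xd|/L\lesssim|\Phi'|+L|\Phi''|$. Since
$(a-b)x^{\gamma-1}=X-X'+O(|Xd|/L)$, it follows that
\[
|\Phi'|+L|\Phi''|\gtrsim|a-b|/H .
\]
Each of $\Phi''$ and $\Phi'''$ has at most one zero. So the interval splits into at most
six pieces, on each of which $\Phi'$ is monotone and one of the two summands is
$\gtrsim|a-b|/H$ throughout. As $H\le L$, the estimate \eqref{eq:vdc} gives
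\[
\Big|\sum_xu_a(x+d)\overline{u_b(x)}\Big|\lesssim L^{-2}\big(LH/|a-b|\big)^{1/2}.
\]
Summing over $a$ and $b$,
\[
\norm{\kappa_k}_\infty\lesssim L^{-3/2}H^2=L^{-1}N^{-(2-3c/2)} .
\]
Also $\kappa_k$ is supported in $[-5L,5L]$. This proves \eqref{hyp:fourier} with
$\delta=2-3c/2>0$, and hence (i).

\emph{The estimate \eqref{eq:equi}.}
The argument is classical. With $\varsigma(t)=\{t\}-\frac12$, the indicator function of
the sequence is
\[
\big((x+1)^\gamma-x^\gamma\big)+\varsigma(-(x+1)^\gamma)-\varsigma(-x^\gamma).
\]
The first term is bounded and monotone, so it contributes $O(1)$ to the left side of
\eqref{eq:equi}. For the others we use Vaaler's theorem \cite[Appendix]{GK}. It gives a
trigonometric polynomial of degree at most $D$, with mean zero and coefficients
$O(1/|b|)$, whose difference from $\varsigma$ is bounded in modulus by a nonnegative
trigonometric polynomial of degree at most $D$ with coefficients $O(1/D)$.
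For any interval $I\subset[X,2X]$ and $b\ne0$, the second derivative test
\cite[Theorem 2.2]{GK} gives
\[
\Big|\sum_{x\in I}\ee(\theta x+bx^\gamma)\Big|
\lesssim(|b|X^\gamma)^{1/2}+X(|b|X^\gamma)^{-1/2}.
\]
Taking $D=\lceil X^{1/3}\rceil$ and using $\gamma>3/4$, we get
\[
\Big|\sum_{x\in I}\ee(\theta x)\varsigma(-x^\gamma)\Big|
\lesssim X/D+(DX^\gamma)^{1/2}+X^{1-\gamma/2}\lesssim X^{\gamma-1/12}.
\]
The term $\varsigma(-(x+1)^\gamma)$ is treated by shifting $x$. Dyadic summation
yields \eqref{eq:equi} with $\beta=c/12$, and Lemma~\ref{lem:convergence} gives (ii).
\end{proof}

\begin{remark}
On a $\sigma$-finite measure space, Theorems~\ref{thm:main} and~\ref{thm:ps} hold without
positivity, for every linear $T$ that contracts both $L^1$ and $L^\infty$. Such a $T$ is
dominated by its linear modulus, which is a positive Dunford--Schwartz operator
\cite[\S4.1]{Krengel}. This gives (i). The proof of Lemma~\ref{lem:convergence} then
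applies, with the theorem of Dunford and Schwartz in place of Yeadon's.
\end{remark}

\end{document}
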